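\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}
\newtheorem*{exa}{Example}
\newtheorem*{rem}{Remark}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\x}{\underline{x}}

\begin{document}

\title{On the sharpness of Welschinger invariants of symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P05, 14N10; Secondary 53D42, 53D45}
\keywords{Real enumerative geometry, Welschinger invariants, sharpness,
symplectic field theory, hyperbolic surfaces}

\begin{abstract}
We prove that Welschinger's lower bound is attained, by a suitable tame almost
complex structure, for rational plane curves of degree at most $6$ and any
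number of real points. The same holds for infinitely many classes, of
unbounded genus and with unboundedly many real points, on real rational
surfaces of arbitrary Picard rank. These results follow from a general
criterion for the simultaneous removal of all solitary nodes. We obtain it by
stretching the neck along a hyperbolic real part while keeping an anticanonical
curve holomorphic.
\end{abstract}
\maketitle

Let $X_\R=(X,\omega,\tau)$ be a \emph{real symplectic $4$-manifold}, that is, a
closed symplectic $4$-manifold with an involution $\tau$ such that
$\tau^*\omega=-\omega$. We write $\R X$ for the fixed locus of $\tau$. An almost
complex structure is \emph{$\tau$-compatible} if it is tamed by $\omega$ and
anticommutes with $d\tau$.

\medskip
Fix a connected component $L$ of $\R X$, a class $d\in H_2(X;\Z)$ with
$\tau_*d=-d$, and integers $r,s\ge 0$ with
$$c_1(X)\cdot d-1=r+2s.$$
Let $\x$ consist of $r$ points of $L$ and $s$ conjugate pairs of non-real
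points, and let $J$ be $\tau$-compatible. We call $(\x,J)$ \emph{regular} if
every $J$-holomorphic stable map of genus $0$ and class $d$ through $\x$ is an
immersion of $\C P^1$ whose only singularities are transverse double points
outside $\x$. A generic pair is regular. Let $\CC(d,\x,J)$ be the set of those
curves which are real and whose one-dimensional real part lies in $L$. A real
node is \emph{solitary} if its two branches are conjugate, and $m_L(C)$ denotes
the number of solitary nodes of $C$ in $L$. The integer
$$W_{X_\R,L,0}(d,s)=\sum_{C\in\CC(d,\x,J)}(-1)^{m_L(C)}$$
is independent of the regular pair and is invariant under deformation of $X_\R$
\cite{Wel05,IKS}. It is the original Welschinger invariant when $\R X$ is
connected. In general it is the case $F=0$ of the invariants $W_{X_\R,L,F}(d,s)$
studied by Brugall\'e and Puignau \cite{BP}, which count the same curves with
other signs. The main use of these invariants is the lower bound
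$$|W_{X_\R,L,0}(d,s)|\le \operatorname{Card}\CC(d,\x,J).$$
We say that $W_{X_\R,L,0}(d,s)$ is \emph{sharp} if equality holds for some
regular pair.

\medskip
Welschinger asked whether his bounds are sharp in general, and pointed out that
the question already arises for $\C P^2$ \cite[Section 1.2]{Wel10}. He proved
sharpness for $r\le1$ when $L$ is a sphere or a torus, and when $L=\R P^2$ under
a restriction on $X_\R$ \cite[Theorems 1.1 and 1.2]{Wel07}. Brugall\'e and
Puignau extended part of his results on the sign to other components with $r=1$,
and proved that many twisted invariants vanish for $r\ge2$
\cite{BP}. For rational surfaces with disconnected real part, Brugall\'e obtained
sharpness of the original invariants after replacing the surface with a
homologically equivalent one \cite{Bru21}. For $r\ge2$ this is again a
vanishing statement.

Much less is known about non-zero invariants with several real points. For
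$\C P^2$ and $s=0$, the bound $8$ for cubics is sharp by Kharlamov (see
\cite{DK}), and the bound $240$ for quartics is sharp by Rey. Both results hold
for the standard complex structure. The problem in degree $5$ and higher is
recorded as open in \cite{BIMS}; see also \cite[Probl\`eme 6]{Bru08}.

\medskip
An \emph{anticanonical torus} of $(X_\R,L)$ is a $\tau$-invariant embedded
symplectic torus $D$, Poincar\'e dual to $c_1(X)$, whose real part $\R D$ is a
single circle contained in $L$. Our main results are the following two theorems.

\begin{thm}\label{thm:main}
Suppose that the class of $\omega$ is rational, that $(X_\R,L)$ has an
anticanonical torus $D$, and that $r>\chi(L)$. Assume one of the following:
\begin{enumerate}
\item $\omega\cdot d<2\,\omega\cdot[D]$;
\item $[\omega]=c_1(X)$, the number $c_1(X)^2$ is odd, and
$c_1(X)\cdot d=2c_1(X)^2$;
\item $c_1(X)\cdot d\le c_1(X)^2+1$.
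\end{enumerate}
Then there is a regular pair $(\x,J)$ such that no curve in $\CC(d,\x,J)$ has a
solitary node in $L$. In particular $W_{X_\R,L,0}(d,s)$ is sharp and
non-negative, and
$$|W_{X_\R,L,F}(d,s)|\le W_{X_\R,L,0}(d,s)\qquad\text{for every }F.$$
\end{thm}

\begin{thm}\label{thm:examples}
The conclusions of Theorem \ref{thm:main} hold in the following cases:
\begin{enumerate}
\item $X_\R=\C P^2$ with the Fubini--Study form, $d$ has degree at most $6$, and
$r\ge2$;
\item $X_\R$ is the quadric ellipsoid, $d$ is at most three times the hyperplane
class, and $r\ge3$;
\item $X_\R$ is the quadric hyperboloid blown up at any number of real points and
conjugate pairs, $d\cdot f\le3$ for the class $f$ of one of the rulings, and
$r>\chi(\R X)$. Here $\omega$ is a suitable form in the deformation class,
depending on $d$.
\end{enumerate}
\end{thm}

Together with Welschinger's theorem for $r\le1$, this gives the next statement.

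\begin{cor}\label{cor:plane}
All Welschinger invariants of $\C P^2$ in degree at most $6$ are sharp.
\end{cor}

For instance, for a suitable tame real $J$, there are $14$ real points lying on
exactly $18264$ real rational $J$-holomorphic quintics. Likewise there are $17$
real points lying on exactly $2845440$ real rational sextics. None of these
curves has a solitary node. In Theorem \ref{thm:examples}(3), the genus of $d$,
the number of real points and the Picard rank are all unbounded.

\begin{rem}
We do not settle Welschinger's question in full. Plane curves of degree $7$ or
more remain out of reach, for a reason explained in Section \ref{sec:seven}.
Moreover our structures $J$ are not claimed to be integrable. This is the
setting in which the question is posed in \cite{Wel10}, but the algebraic version
of the problem in degrees $5$ and $6$ stays open.
\end{rem}

Our strategy is to blow up the points of $\x$, chosen on $D$. The real part then
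has negative Euler characteristic, so it carries a hyperbolic metric, and we
stretch the neck along it. Stretching along the real part is Welschinger's method
in \cite{Wel07}, where the metric is round or flat. The use of the absence of
contractible geodesics goes back to Viterbo and Eliashberg \cite{EGH}. The
difficulty is that the blow-up is far from monotone, so index considerations
alone allow many limit configurations. We exclude them by positivity of
intersections with $D$. Unless it covers $D$, a real curve breaks into two planes
and the cylinder over a closed geodesic, which leaves no room for a solitary
node. The hypotheses of Theorem \ref{thm:main} take care of the covers of $D$.

\medskip
Section \ref{sec:aux} sets up the degeneration and states the auxiliary results.
We prove them, together with Theorem \ref{thm:main}, in Section
\ref{sec:proofs}. Section \ref{sec:rational} deals with real algebraic rational
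surfaces.

\section{Auxiliary results}\label{sec:aux}

\subsection{Preliminaries}\label{sec:prelim}
We use two standard facts. First, regularity can be achieved by perturbing $J$
equivariantly inside any invariant open set met by all the spheres concerned
\cite{Wel05}. Second, an immersed sphere of class $d$ through $\x$ is cut out
transversely and contributes $+1$ to the Gromov--Witten invariant \cite{HLS}.
Hence such a sphere persists under small changes of $J$, and for a regular pair
the total number of complex solutions is the Gromov--Witten invariant. When
$\x$ is empty we simply say that $J$ is regular.

A class $A\in H_2(X,L;\Z)$ has a \emph{double} $\widehat A=A-\tau_*A\in
H_2(X;\Z)$, well defined because $\tau$ is the identity on $L$. Its Maslov index
is $\mu(A)=c_1(X)\cdot\widehat A$, and $\omega\cdot\widehat A=2\,\omega\cdot A$.

\begin{lemma}\label{lem:parity}
Let $D$ be an anticanonical torus of $(X_\R,L)$. Then $D\setminus\R D$ is an
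annulus, and modulo $2$ we have
$$\mu(A)\equiv\partial A\cdot[\R D]\qquad\text{and}\qquad
c_1(X)^2\equiv[\R D]\cdot[\R D].$$
\end{lemma}
\begin{proof}
If $\R D$ separated $D$, then $\tau$ would exchange the two sides and $D$ would
have even genus. This proves the first claim. The non-real intersection points of
two invariant surfaces in general position come in pairs. Apply this to $D$ and
the double of a surface representing $A$, and then to $D$ and an invariant
perturbation of $D$.
\end{proof}

\subsection{Hyperbolic necks}\label{sec:neck}
In this section and the next, $Y_\R=(Y,\omega,\tau)$ is a real symplectic
$4$-manifold, and $L$ is a component of $\R Y$ with $\chi(L)<0$. We fix an
anticanonical torus $D$ whose real part $\delta$ is non-zero in $H_1(L;\Z/2\Z)$,
and a class $\beta$ with $\tau_*\beta=-\beta$ and $c_1(Y)\cdot\beta=1$.

The simple closed curve $\delta$ is non-separating. So we may choose a metric of
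constant curvature $-\kappa<0$ on $L$ for which $\delta$ is a geodesic. Every
non-trivial free homotopy class contains a unique closed geodesic, which
minimizes length in its class, and no closed geodesic is contractible. We call a
closed geodesic $\gamma$ \emph{odd} if $\gamma\cdot\delta=1$ modulo $2$.

Identify $T^*L$ with $TL$, and denote by $\lambda$ the Liouville form. A
neighborhood of $L$ in $Y$ is symplectomorphic to a neighborhood of the zero
section, with $\tau(q,p)=(q,-p)$. Each closed geodesic $\gamma$ defines an
immersed symplectic cylinder
$$Z_\gamma=\{(\gamma(t),\sigma\gamma'(t))\mid\sigma\in\R\}.$$

\begin{lemma}\label{lem:straight}
After an isotopy of $D$ through anticanonical tori, $D$ coincides with $Z_\delta$
near $L$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be Fermi coordinates along $\delta=\{y=0\}$, with dual coordinates
$(\xi,\eta)$, so that $Z_\delta=\{y=\eta=0\}$. If $\delta$ is one-sided, the pair
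$(y,\eta)$ is defined up to sign, which does not affect the computation. Since
$D$ is invariant and symplectic, near $\delta$ it is a graph $y=a(x,\xi)$,
$\eta=b(x,\xi)$, with $a$ even in $\xi$, $b$ odd in $\xi$, and $a(x,0)=0$. Thus
$a=O(\xi^2)$ and $b=O(\xi)$. On such a graph
$$\omega=(1+b_\xi a_x-b_xa_\xi)\,d\xi\wedge dx.$$
Multiply $a$ and $b$ by $h(\xi/\epsilon)$, where $h$ is even, vanishes near $0$,
and equals $1$ outside $[-1,1]$. The term $b_\xi a_x-b_xa_\xi$ remains
$O(\epsilon^2)$ for $|\xi|\le\epsilon$. So the new surface is symplectic for
small $\epsilon$, and the same holds along the linear interpolation.
\end{proof}

After rescaling the metric, we may assume that $Y$ contains a neighborhood of
$U=\{|p|\le1\}$ in which $D=Z_\delta$. Denote by $v^{hor}$ and $v^{ver}$ the
horizontal and vertical lifts of a tangent vector $v$. A positive function $\rho$
defines an almost complex structure by
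\begin{equation}\label{eq:J}
J(v^{ver})=\rho(|p|)^{-1}v^{hor}.
\end{equation}
Let $J_L$ be given by a function $\rho$ equal to $1$ near $0$ and to the identity
on $[2,\infty)$. Let $J_{cyl}$ be the structure on $T^*L\setminus L$ given by
$\rho(t)=t$. It is cylindrical for the contact form $\lambda$ on $\{|p|=1\}$,
whose Reeb flow is the geodesic flow. All closed orbits are non-degenerate, and
all cylinders $Z_\gamma$ are holomorphic for both structures.

Choose an $\omega$-compatible and $\tau$-compatible structure $J_\infty$ on
$Y\setminus L$ which equals $J_{cyl}$ on a neighborhood of $U\setminus L$, makes
$D\setminus\delta$ holomorphic, and is generic otherwise. Choose fibrewise radial
diffeomorphisms $\phi_n\colon U\to\{|p|\le R_n\}$, linear near $L$ and near
$\partial U$, with $R_n\to\infty$. Define $J_n=\phi_n^*J_L$ on $U$. Outside $U$,
take for $J_n$ small equivariant perturbations of $J_\infty$, converging to
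$J_\infty$, such that $J_n$ is regular for $\beta$. This is possible because
$\omega$ is exact near $U$, so no sphere stays there. Each $J_n$ is
$\tau$-compatible.

\subsection{Limits of real curves}\label{sec:limits}
Let $f_n\colon\C P^1\to Y$ be real $J_n$-holomorphic spheres of class $\beta$
with $f_n(\R P^1)\subset L$. By \cite[Theorem 10.3]{BEHWZ}, a subsequence
converges to a holomorphic building $\mathcal F$ of genus $0$, which we now
describe.

The components of $\mathcal F$ are punctured spheres forming a tree. Two adjacent
components are joined either by a node or by two punctures asymptotic to the same
Reeb orbit, that is, to an oriented closed geodesic. There are three kinds of
components:
\begin{itemize}
\item \emph{upper} components map to $(Y\setminus L,J_\infty)$ and have only
negative punctures;
\item \emph{intermediate} components map to $(T^*L\setminus L,J_{cyl})$ and have
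a positive puncture unless they are constant;
\item \emph{lower} components map to $(T^*L,J_L)$ and have only positive
punctures.
\end{itemize}
A constant component carries at least three nodes.

An upper component $u$ compactifies to a surface with boundary in $L$. It thus
has a class $[u]\in H_2(Y,L;\Z)$, of positive area if $u$ is not constant. We
write $\mu(u)=\mu([u])$. These classes add up to the image of $\beta$, so
\begin{equation}\label{eq:total}
\sum_{u\text{ upper}}\mu(u)=2.
\end{equation}
The curve $D\setminus\delta$ is a twice punctured sphere. We say that $u$
\emph{covers $D$} if it is non-constant with image in $D$. It is then a branched
cover of $D\setminus\delta$ of some degree $m\ge1$. It has at least two
punctures, all asymptotic to multiples of $\delta$, and $[u]$ is the image of
$m[D]$. In particular $\mu(u)=2m[D]^2$.

The next theorem is the core of the paper. It is proved in Section
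\ref{sec:proofneck}.

\begin{thm}\label{thm:neck}
Suppose that $[D]^2\ge0$, or that no component of $\mathcal F$ covers $D$. Then
$f_n^{-1}(L)=\R P^1$ for all large $n$ in the subsequence.
\end{thm}

Covers of $D$ are controlled by the following lemma.

\begin{lemma}\label{lem:half}
Suppose that a component $u_0$ of $\mathcal F$ covers $D$. Then there is a set
$S$ of upper components, containing $u_0$, such that the double of
$\sum_{u\in S}[u]$ is $\beta$. In particular
$\omega\cdot\beta\ge2\,\omega\cdot[D]$.

If $u_0$ has degree one, there is moreover a subset $S'\subset S\setminus\{u_0\}$
such that $\sum_{u\in S'}[u]$ has boundary $\pm[\delta]$.
\end{lemma}
\begin{proof}
Fix a large $n$. Each upper component $u$, with small neighborhoods of its
punctures and nodes removed, is approximated by $f_n$ on a connected subsurface
$\Sigma_u\subset\C P^1$. These subsurfaces are disjoint and miss $f_n^{-1}(L)$.
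Their complement is mapped to $U$ and to small balls around the nodes. So each
$\Sigma_u$ lies in one of the two discs bounded by $\R P^1$.

Let $H$ be the disc containing $\Sigma_{u_0}$, and let $S$ be the set of $u$ with
$\Sigma_u\subset H$. Since $U$ retracts onto $L$, the class of $f_n|_H$ is
$\sum_{u\in S}[u]$, and its double is $\beta$. The inequality follows because all
the classes $[u]$ have non-negative area.

If $u_0$ has degree one, two boundary circles of $\Sigma_{u_0}$ are mapped to
loops in $U$ homotopic to $\delta^{\pm1}$. At least one of them bounds a disc
$H'\subset H$ disjoint from the interior of $\Sigma_{u_0}$. Take for $S'$ the set
of $u$ with $\Sigma_u\subset H'$.
\end{proof}

\subsection{From the blow-up to $X$}\label{sec:blowup}
We return to the setting of Theorem \ref{thm:main}, and put $k=r+2s$. Choose the
configuration $\x$ on $D$. Around its points, choose a $\tau$-invariant
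collection of Darboux balls in which $D$ is a complex line and $\tau$ is given by
complex conjugation. Let $Y_\R=(Y,\omega_Y,\tau)$ be the corresponding real
symplectic blow-up, with exceptional spheres $E_1,\dots,E_k$ of small area
$\varepsilon$ (see \cite{MP,Rie}). Let $\pi\colon Y\to X$ be the equivariant
contraction.

The component $L_Y$ lying over $L$ satisfies $\chi(L_Y)=\chi(L)-r<0$. The proper
transform $D_Y$ of $D$ is an anticanonical torus of $(Y_\R,L_Y)$. The class
$$\beta=d-[E_1]-\dots-[E_k]$$
satisfies $c_1(Y)\cdot\beta=1$. Since $[\omega]$ is rational, we can choose
$\varepsilon$ arbitrarily small and such that
\begin{equation}\label{eq:periods}
\omega_Y\cdot H_2(Y;\Z)=\varepsilon\Z\qquad\text{if }k>0.
\end{equation}

\begin{prop}\label{prop:down}
Suppose that $Y$ has a $\tau$-compatible structure $J'$, regular for $\beta$,
such that every real $J'$-holomorphic sphere $f$ of class $\beta$ with
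$f(\R P^1)\subset L_Y$ satisfies $f^{-1}(L_Y)=\R P^1$. Then there is a regular
pair $(\x,J)$ on $X$ such that no curve in $\CC(d,\x,J)$ has a solitary node in
$L$.
\end{prop}

This proposition is proved in Section \ref{sec:proofdown}.

\section{Hyperbolic necks and enumeration of real curves}\label{sec:proofs}

We first study the upper and lower components separately, in Sections
\ref{sec:upper} and \ref{sec:lower}. Until the end of Section
\ref{sec:proofneck}, the notation is that of Sections \ref{sec:neck} and
\ref{sec:limits}.

\subsection{Upper components}\label{sec:upper}
The next lemma is an instance of positivity of intersections for punctured
curves, in the spirit of \cite{Sie11}. We compute the asymptotic contributions
directly.

\begin{lemma}\label{lem:positive}
Let $u$ be a non-constant upper component which does not cover $D$. Then
$\mu(u)\ge0$. If $u$ is asymptotic to an odd geodesic, then $\mu(u)\ge1$.
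\end{lemma}
\begin{proof}
Truncate $u$ along a small circle around each puncture $z$. Let
$\Gamma_z(t)=(q(t),p(t))$ be the image of this circle, oriented in the Reeb
direction. We will see that the removed ends are disjoint from $D$. The double of
$[u]$ is represented by the truncated curve, its conjugate, and the annuli
$$(\sigma,t)\longmapsto(q(t),\sigma p(t)),\qquad\sigma\in[-1,1].$$
Since $D$ is dual to $c_1(Y)$, we get
$$\mu(u)=2\,(u\cdot D)+\sum_z\nu_z.$$
Here $u\cdot D\ge0$ counts the intersections of two holomorphic curves, and
$\nu_z$ is the intersection number of the annulus of $z$ with $Z_\delta$.

In the coordinates of Lemma \ref{lem:straight}, the component of the annulus
normal to $Z_\delta$ is $(\sigma\eta(t),y(t))$, and the normal plane is oriented
by $d\eta\wedge dy$. Since $\Gamma_z$ misses $Z_\delta$, intersections occur only
at $\sigma=0$. Hence
\begin{equation}\label{eq:nu}
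\nu_z=\sum_{y(t)=0}\operatorname{sign}\big(y'(t)\eta(t)\big),
\end{equation}
provided all these terms are non-zero. We claim that they all equal $+1$. Then
$\nu_z$ is the number of points where $q$ crosses $\delta$. This number is
non-negative, and it is odd when the geodesic $\gamma$ at $z$ is odd, which
proves the lemma.

Suppose first that $\gamma$ is not a multiple of $\delta^{\pm1}$. Its Reeb orbit
is then disjoint from $Z_\delta$, and hence so is the end. The geodesic $\gamma$
crosses $\delta$ transversely, and $(q,p/|p|)$ is $C^1$-close to
$(\gamma,\gamma')$. So $\eta$ and $y'$ have the same sign at each crossing.

Suppose now that $\gamma$ is a multiple of $\delta^{\pm1}$, and orient the
coordinate $x$ along $\gamma$. Put $a=\log|p|$ and $\theta=\eta/|p|$. To first
order in $(y,\theta)$, formula \eqref{eq:J} and the Jacobi equation give
$$J_{cyl}\partial_a=\partial_x+\theta\,\partial_y+\kappa y\,\partial_\theta,
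\qquad J_{cyl}\partial_\theta=\partial_y .$$
So the linearized equation for a holomorphic graph $(y,\theta)(a,x)$ over
$Z_\delta$ is
$$y_x=\theta+\theta_a,\qquad\theta_x=\kappa y-y_a.$$
The end does not lie in $Z_\delta$, since otherwise $u$ would cover $D$ by unique
continuation. By the asymptotic formula for holomorphic half-cylinders
\cite{HWZ,Sie08}, its normal component has the form
$$(y,\theta)=e^{ba}\big((y_0,\theta_0)(x)+o(1)\big)\qquad\text{as }a\to-\infty.$$
Here $b>0$, the error tends to $0$ together with its derivatives, and
$e^{ba}(y_0,\theta_0)$ is a non-zero solution of the linearized equation. Thus
$$y_0'=(1+b)\,\theta_0,\qquad\theta_0'=(\kappa-b)\,y_0.$$
A non-zero solution of this system vanishes nowhere, so the end misses $D$. At a
zero of $y_0$ we have $y_0'\theta_0=(1+b)\theta_0^2>0$. Hence all terms in
\eqref{eq:nu} are again equal to $+1$.
\end{proof}

\begin{lemma}\label{lem:planes}
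An upper component with exactly one puncture has $\mu\ge1$. A non-constant upper
component without punctures has $\mu\ge2$.
\end{lemma}
\begin{proof}
A plane can only cover a plane, a closed sphere can only cover a closed sphere,
and $\mu$ is multiplied by the degree. So we may assume that the component $u$ is
simple. It does not lie in $D$. By the maximum principle it leaves the region
where $J_\infty=J_{cyl}$. Therefore it meets the open set in which $J_\infty$ was
chosen generically.

If $u$ is closed, genericity gives $c_1(Y)\cdot[u]\ge1$, whether or not $u$ is
real \cite{Wel05}. Hence $\mu(u)\ge2$.

Let $u$ be a plane. It is not $\tau$-invariant. Otherwise $\tau$ would preserve
its asymptotic orbit and reverse its orientation, and so would have a fixed point
on $\{|p|=1\}$. Equivariant perturbations therefore suffice to make $u$ regular,
and its Fredholm index is non-negative. By Viterbo's formula (\cite{Vit}, see
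also \cite[Section 2]{CM}), the index of a plane in the complement of a
Lagrangian surface is $\mu(u)-1-i(\gamma)$, where $i(\gamma)$ is the Morse index
of the non-degenerate asymptotic geodesic. In negative curvature $i(\gamma)=0$,
so $\mu(u)\ge1$.
\end{proof}

\subsection{Lower components}\label{sec:lower}
The following comparison of action and length is of the kind used by Cieliebak
and Latschev \cite{CL}.

\begin{lemma}\label{lem:cylinder}
Let $u\colon\C^*\to T^*L$ be a lower component with two punctures. Suppose that
$u$ maps into $L$ a round circle $c$ which is not contractible in $\C^*$. Then
$u$ is an unbranched cover of a cylinder $Z_\gamma$.
\end{lemma}
\begin{proof}
The two asymptotic geodesics are freely homotopic to $u|_c$ and to its inverse.
So they have the same length $\ell$, and $u|_c$ has length at least $\ell$.

Consider the form $\alpha=\lambda/|p|$ on $T^*L\setminus L$. By \eqref{eq:J}, the
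form $d\alpha$ is non-negative on complex lines. It vanishes only on the lines
spanned by $p^{hor}$ and $p^{ver}$. For a regular value $\epsilon$ of
$|p|\circ u$, Stokes' formula gives
\begin{equation}\label{eq:stokes}
\int_{\{|p|\ge\epsilon\}}u^*d\alpha
=2\ell-\frac1\epsilon\int_{\{|p|\le\epsilon\}}u^*d\lambda.
\end{equation}
Choose a holomorphic coordinate $\sigma+it$ near $c=\{\sigma=0\}$, and write
$u(0,t)=(q(t),0)$. The Cauchy--Riemann equation gives
$$p=\sigma q'(t)+O(\sigma^2),\qquad
u^*d\lambda=\big(|q'(t)|^2+O(\sigma)\big)\,d\sigma\wedge dt.$$
Over a compact arc on which $q'\ne0$, the set $\{|p|\le\epsilon\}$ thus contains
the strip $|\sigma|\le\epsilon/|q'(t)|-O(\epsilon^2)$. Since $u^*d\lambda\ge0$
everywhere, we obtain
$$\liminf_{\epsilon\to0}\ \frac1\epsilon\int_{\{|p|\le\epsilon\}}u^*d\lambda
\ \ge\ 2\int_c|q'|\,dt\ \ge\ 2\ell.$$
By \eqref{eq:stokes}, the form $u^*d\alpha$ vanishes identically. So $u$ is
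tangent to the planes spanned by $p^{hor}$ and $p^{ver}$, and it factors through
the cylinder $Z_\gamma$ over the primitive geodesic underlying its asymptotic
orbits. This cylinder is conformally $\C^*$, and a proper holomorphic map
$\C^*\to\C^*$ is unbranched.
\end{proof}

\subsection{Proof of Theorem \ref{thm:neck}}\label{sec:proofneck}
Every non-constant upper component $u$ of $\mathcal F$ satisfies
\begin{equation}\label{eq:ineq}
\mu(u)\ge0,\qquad\text{and}\qquad
\mu(u)\ge1\ \text{ if $u$ is asymptotic to an odd geodesic.}
\end{equation}
This is Lemma \ref{lem:positive} if $u$ does not cover $D$. Otherwise
$[D]^2\ge0$ by assumption, and $\mu(u)=2m[D]^2$. If $[D]^2>0$ then
\eqref{eq:ineq} is clear. If $[D]^2=0$, then $\delta\cdot\delta=0$ by Lemma
\ref{lem:parity}, so no multiple of $\delta$ is odd.

\medskip
\emph{Step 1: $\mathcal F$ is a chain of cylinders capped by two planes.}
An intermediate or lower component cannot be a non-constant closed sphere, by
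exactness. It cannot be a plane either, since no closed geodesic is contractible.

Cut the tree of $\mathcal F$ at all its nodes. Each resulting piece is a constant
sphere, a non-constant closed upper sphere, or a tree of punctured components.
A piece of the last kind has at least two leaves, and these are upper planes. By
Lemma \ref{lem:planes} and \eqref{eq:ineq}, each non-constant piece contributes
at least $2$ to the sum \eqref{eq:total}. So there is exactly one non-constant
piece. By stability there is then no constant component, and hence no node.

The building is not a single upper sphere, because $f_n$ meets $L$. So by
\eqref{eq:total} its tree has exactly two leaves. These are planes $P_1$ and
$P_2$ with $\mu(P_1)=\mu(P_2)=1$. All other components are cylinders, and the
upper ones among them have $\mu=0$.

\medskip
\emph{Step 2: the only upper components are $P_1$ and $P_2$.}
By Lemma \ref{lem:parity}, the plane $P_1$ is asymptotic to an odd geodesic.
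Follow the chain starting from $P_1$. Intermediate and lower cylinders project to
homotopies in $L$, so the next upper component is also asymptotic to an odd
geodesic. By \eqref{eq:ineq} it has $\mu\ge1$, and hence it is $P_2$.

None of the cylinders between $P_1$ and $P_2$ has two negative punctures. So
exactly one of them has two positive punctures. As $f_n$ meets $L$, the building
has a lower component, which must be this cylinder. Call it $u$.

\medskip
\emph{Step 3: conclusion.}
Reparametrize $f_n$ by automorphisms of $\C P^1$ so that $\phi_n\circ f_n$
converges to $u$ in $C^\infty_{loc}(\C^*)$. Since $u$ is the only lower
component, the sets $f_n^{-1}(L)$ lie in a fixed compact annulus $K\subset\C^*$.

The real part of the source is now a round circle $c_n\subset K$. Each half of
$f_n$ has Maslov index $1$, so $f_n(c_n)\cdot\delta=1$ by Lemma \ref{lem:parity}.
Hence $c_n$ is not contractible in $K$. After extraction, $c_n$ converges to a
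non-contractible round circle $c$ with $u(c)\subset L$. By Lemma
\ref{lem:cylinder}, the map $u$ is an unbranched cover of some $Z_\gamma$. In
particular $u^{-1}(L)=c$.

Use the coordinate $\sigma+it$ near $c$, write $\phi_n\circ f_n=(q_n,p_n)$, and
consider the functions $h_n=\langle p_n,\partial_tq_n\rangle$. They converge in
$C^1$ to the corresponding function for $u$, whose $\sigma$-derivative does not
vanish along $c$. So there is $\sigma_0>0$ such that, for large $n$, the function
$h_n$ has at most one zero on each segment $\{t=\text{const},\
|\sigma|\le\sigma_0\}$. For large $n$, the set $f_n^{-1}(L)$ lies in the union of
these segments, and $h_n$ vanishes on it. Moreover $c_n$ meets every segment.
Therefore $f_n^{-1}(L)=c_n$.

This argument applies to every subsequence, which proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop:down}}\label{sec:proofdown}
There is nothing to prove if $k=0$, so assume $k>0$. The hypothesis on $J'$ is
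open. Indeed, there are finitely many spheres of class $\beta$, they persist as
immersions, and the condition $f^{-1}(L_Y)=\R P^1$ is $C^1$-open among real
immersions.

\medskip
\emph{Step 1: making the $E_i$ holomorphic.}
By \eqref{eq:periods}, the class $[E_i]$ has the least possible positive area. So
a sphere in this class can neither break nor be multiply covered. Hence for every
$\tau$-compatible structure, $[E_i]$ is represented by a unique holomorphic
sphere. These spheres are embedded and pairwise disjoint, their union is
invariant, and they depend smoothly on the structure by \cite{HLS}.

Perturb $J'$ so that these spheres, together with all the spheres
$C_1,\dots,C_N$ of class $\beta$, real or not, meet only in transverse double
points. The space of $\tau$-compatible structures is connected \cite{Wel05}. So
the exceptional spheres of $J'$ are isotopic to the $E_i$ through invariant
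unions of disjoint symplectic spheres. Such an isotopy is induced by a
Hamiltonian $H_t$. It is also induced by $\frac12(H_t-H_t\circ\tau)$, whose flow
commutes with $\tau$. We may thus assume that the $E_i$ are $J'$-holomorphic.

\medskip
\emph{Step 2: making the structure standard near the $E_i$.}
Each $C_j$ meets each $E_i$ in one point, transversely and positively. Near this
point, take standard coordinates $(z,w)$ on the blow-up in which $E_i=\{w=0\}$
and the fibres of the normal bundle are $\{z=\text{const}\}$. At the origin,
$\omega_Y$ is the sum of positive multiples $a$ and $b$ of the area forms in $z$
and $w$. The curve $C_j$ is a graph $z=g(w)$ with $g(0)=0$, and
$b+a\det dg(0)>0$. Hence $b+at^2\det dg(0)>0$ for all $t\in[0,1]$.

Replace $g$ with $h(|w|)g$, where $h$ increases from $0$ to $1$ on a very small
interval away from $0$, and $|w|h'(|w|)$ is uniformly small. The new graph is
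symplectic and coincides with a fibre near $E_i$. This can be done equivariantly
at all the points at once. It creates no new double point and no new point of
$L_Y$ outside the real parts of the curves.

Choose a $\tau$-compatible structure which is standard near the $E_i$, equals
$J'$ near the double points of $\bigcup C_j$, and makes the modified curves
holomorphic. Perturb it away from the $E_i$ to a structure $J''$ regular for
$\beta$. The $N$ modified curves persist. Since $N$ is the Gromov--Witten
invariant of $\beta$, there is no other $J''$-holomorphic sphere in this class.
Real curves stay real, and non-real curves stay non-real. So $J''$ also satisfies
the hypothesis of the proposition.

\medskip
\emph{Step 3: blowing down.}
A punctured neighborhood of $E_i$ is a spherical shell in the Darboux chart of
$X$. On this shell, $J''$ is the pull-back of the standard complex structure by a
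radial diffeomorphism. Modify this diffeomorphism on the inner part of the shell
so that it extends over the whole ball. As in \cite{MP}, this gives a
$\tau$-compatible structure $J$ on $X$, integrable near $\x$, whose complex
blow-up at $\x$ is equivariantly isomorphic to $(Y,J'')$.

A $J$-holomorphic stable map of genus $0$ and class $d$ through $\x$ lifts to one
of class $\beta$, after adding exceptional spheres if necessary. So these maps
are exactly the images of the $N$ curves above, and $(\x,J)$ is regular. They are
smooth at the points of $\x$. A solitary node in $L$ of a curve in $\CC(d,\x,J)$
would therefore lift to a solitary node in $L_Y$, and there is none. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Consider the blow-up $Y_\R$ of Section \ref{sec:blowup}, and put
$\delta=\R D_Y$. It is enough to find a structure $J'$ as in Proposition
\ref{prop:down}. If $[\delta]=0$ in $H_1(L_Y;\Z/2\Z)$, then by Lemma
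\ref{lem:parity} no real sphere of class $\beta$ has its real part in $L_Y$, and
any regular $J'$ will do.

Otherwise, we claim that the structure $J_n$ of Section \ref{sec:neck} works for
large $n$. If not, there is a sequence of real spheres $f_n$ with
$f_n(\R P^1)\subset L_Y$ and $f_n^{-1}(L_Y)\ne\R P^1$, converging to a building
$\mathcal F$. By Theorem \ref{thm:neck}, we have $[D_Y]^2<0$, and some component
$u_0$ of $\mathcal F$ covers $D_Y$. We derive a contradiction in each of the
three cases.

\medskip
In case (3), we have $[D_Y]^2=c_1(X)^2-k\ge0$.

\medskip
In case (1), Lemma \ref{lem:half} gives
$$\omega\cdot d-k\varepsilon\ge2\,(\omega\cdot[D]-k\varepsilon).$$
This is false if $\varepsilon$ has been chosen small enough.

\medskip
In case (2), put $K=c_1(X)^2$, so that $k=2K-1$, and take
$\varepsilon<1/(k+3)$. For $A\in H_2(Y,L_Y;\Z)$, denote by $e(A)\in\Z$ the Maslov
index of $\pi_*A\in H_2(X,L;\Z)$. Since $[\omega]=c_1(X)$, we have
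\begin{equation}\label{eq:area}
2\,\omega_Y\cdot A=(1-\varepsilon)\,e(A)+\varepsilon\,\mu(A).
\end{equation}
Let $S$ be given by Lemma \ref{lem:half}. Its components have in total $e=2K$,
$\mu=1$, and area $K-k\varepsilon/2$. The curve $D_Y\setminus\delta$ has $e=2K$,
$\mu=2-2K$, and area $K-k\varepsilon$. Twice the latter area exceeds the former.
So $u_0$ has degree one, and no other component in $S$ covers $D_Y$.

The components in $S\setminus\{u_0\}$ thus have in total $e=0$ and $\mu=k$. By
Lemma \ref{lem:positive}, each of them has $0\le\mu\le k$. As its area is
non-negative, \eqref{eq:area} gives
$$e\ge-\frac{k\varepsilon}{1-\varepsilon}>-1.$$
So every component in $S\setminus\{u_0\}$ has $e\ge0$, and therefore $e=0$.

Lemma \ref{lem:half} now provides a class $B$ with $e(B)=0$ and
$\partial B=\pm[\delta]$. On the other hand, Lemma \ref{lem:parity} applied in
$X$ gives
$$e(B)\equiv[\R D]\cdot[\R D]\equiv K\equiv1\pmod 2,$$
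which is a contradiction.

\medskip
We have found a regular pair for which all curves in $\CC(d,\x,J)$ have
$m_L=0$. Hence $W_{X_\R,L,0}(d,s)=\operatorname{Card}\CC(d,\x,J)$. Every
$W_{X_\R,L,F}(d,s)$ is a signed count of the same set, which gives the last
inequality of the theorem. \qed

\section{Real algebraic rational surfaces}\label{sec:rational}

On a real algebraic surface with an anti-invariant K\"ahler form, a smooth real
anticanonical curve with connected non-empty real part is an anticanonical torus.
It remains to exhibit such curves and to compare areas.

\subsection{The projective plane}
Let $D$ be the cubic $y^2z=x^3+xz^2$, whose real part is connected. Normalize the
Fubini--Study form so that its class is $c_1(\C P^2)$. We have
$c_1(\C P^2)^2=9$ and $\chi(\R P^2)=1$. So for $r\ge2$, Theorem
\ref{thm:main}(1) applies in degree at most $5$, and Theorem \ref{thm:main}(2)
applies in degree $6$. This proves Theorem \ref{thm:examples}(1). The cases
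$r\le1$ of Corollary \ref{cor:plane} are given by \cite[Theorem 1.1]{Wel07}.

\subsection{The quadric ellipsoid}
Intersect the ellipsoid with a small generic ellipsoid centered at one of its real
points. This gives a smooth anticanonical curve $D$ whose real part is a single
oval. Its class is twice the hyperplane class $h$. So the class $ah$ satisfies
condition (1) of Theorem \ref{thm:main} for $a\le3$. Since $\chi(S^2)=2$, this
proves Theorem \ref{thm:examples}(2).

\subsection{Blow-ups of the quadric hyperboloid}
In $\C P^1\times\C P^1$ with the product real structure, the curve
$$x^2+y^2+x^2y^2=1$$
is smooth of bidegree $(2,2)$, and its real part is a single oval. Give area $1$
to the ruling different from $f$, and a small rational area to $f$.

The real part of the hyperboloid is connected. So up to deformation, a real
blow-up depends only on the numbers of real points and of conjugate pairs. We may
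thus place all the blown-up points on this curve, and give small rational areas to
the exceptional spheres. The proper transform $D$ is an anticanonical torus. As
all the small areas tend to $0$, we have
$$\omega\cdot d\longrightarrow d\cdot f\qquad\text{and}\qquad
\omega\cdot[D]\longrightarrow2.$$
So condition (1) of Theorem \ref{thm:main} holds when $d\cdot f\le3$ and these
areas are small enough. This completes the proof of Theorem \ref{thm:examples}.

\begin{exa}
On the hyperboloid itself, $r$ is always odd, so the condition $r>\chi(\R X)=0$ is
automatic. Hence all Welschinger invariants of bidegree $(a,b)$ with $a\le3$ are
sharp, for every $b$ and $s$ and a suitable product form.
\end{exa}

\subsection{Other blow-ups of the plane}
Let $X_\R$ be the blow-up of $\C P^2$ at a real configuration of $n\le9$ general
points on the cubic above, and assume $r>\chi(\R X)$. If $n\le8$, take a K\"ahler
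form in the class $c_1(X)$. Theorem \ref{thm:main} then applies to all classes
with $c_1(X)\cdot d<2(9-n)$, and also in the case of equality when $n$ is even.
If $n=9$, take any rational K\"ahler class. Condition (3) then covers the
infinitely many classes with $c_1(X)\cdot d=1$.

\subsection{Plane curves of degree seven}\label{sec:seven}
Theorem \ref{thm:neck} holds in every degree. For long necks, a real curve can
keep a solitary node only if it degenerates onto the cubic. For plane curves of
degree $7$, our arguments no longer exclude this. Indeed, if $l$ denotes the class
of a line, then
$$\beta=2[D_Y]+l+[E_1]+\dots+[E_{20}].$$
Moreover half of a real line is a disc of odd Maslov index whose boundary is
homotopic to $\R D$, so the parity obstruction used in degree $6$ disappears. We
do not know whether $W_{\C P^2,\R P^2,0}(7,0)$ is sharp.

\begin{thebibliography}{BEHWZ}

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, and
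E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol.
7 (2003), 799--888.

\bibitem[Bru08]{Bru08} E.~Brugall\'e, \emph{G\'eom\'etries \'enum\'eratives
complexe, r\'eelle et tropicale}, arXiv:0808.0019.

\bibitem[Bru18]{Bru21} E.~Brugall\'e, \emph{On the invariance of Welschinger
invariants}, arXiv:1811.06891.

\bibitem[BIMS]{BIMS} E.~Brugall\'e, I.~Itenberg, G.~Mikhalkin, and K.~Shaw,
\emph{Brief introduction to tropical geometry}, arXiv:1502.05950.

\bibitem[BP]{BP} E.~Brugall\'e and N.~Puignau, \emph{On Welschinger invariants
of symplectic 4-manifolds}, Comment. Math. Helv. 90 (2015), 905--938.

\bibitem[CL]{CL} K.~Cieliebak and J.~Latschev, \emph{The role of string topology
in symplectic field theory}, arXiv:0706.3284.

\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Punctured holomorphic curves
and Lagrangian embeddings}, Invent. Math. 212 (2018), 213--295.

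\bibitem[DK]{DK} A.~Degtyarev and V.~Kharlamov, \emph{Topological properties of
real algebraic varieties: Rokhlin's way}, Russian Math. Surveys 55 (2000),
735--814.

\bibitem[EGH]{EGH} Y.~Eliashberg, A.~Givental, and H.~Hofer, \emph{Introduction
to symplectic field theory}, Geom. Funct. Anal., Special Volume, Part II (2000),
560--673.

\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan, and J.-C.~Sikorav, \emph{On genericity
for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom.
Anal. 7 (1997), 149--159.

\bibitem[HWZ]{HWZ} H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Properties of
pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire 13 (1996), 337--379.

\bibitem[IKS]{IKS} I.~Itenberg, V.~Kharlamov, and E.~Shustin, \emph{Welschinger
invariants of real del Pezzo surfaces of degree $\ge3$}, Math. Ann. 355 (2013),
849--878.

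\bibitem[MP]{MP} D.~McDuff and L.~Polterovich, \emph{Symplectic packings and
algebraic geometry}, Invent. Math. 115 (1994), 405--434.

\bibitem[Rie]{Rie} A.~Rieser, \emph{Lagrangian blow-ups, blow-downs, and
applications to real packing}, J. Symplectic Geom. 12 (2014), 725--789.

\bibitem[Sie08]{Sie08} R.~Siefring, \emph{Relative asymptotic behavior of
pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008), 1631--1684.

\bibitem[Sie11]{Sie11} R.~Siefring, \emph{Intersection theory of punctured
pseudoholomorphic curves}, Geom. Topol. 15 (2011), 2351--2457.

\bibitem[Vit]{Vit} C.~Viterbo, \emph{A new obstruction to embedding Lagrangian
tori}, Invent. Math. 100 (1990), 301--320.

\bibitem[Wel05]{Wel05} J.-Y.~Welschinger, \emph{Invariants of real symplectic
4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162
(2005), 195--234.

\bibitem[Wel07]{Wel07} J.-Y.~Welschinger, \emph{Optimalit\'e, congruences et
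calculs d'invariants des vari\'et\'es symplectiques r\'eelles de dimension
quatre}, arXiv:0707.4317.

\bibitem[Wel10]{Wel10} J.-Y.~Welschinger, \emph{Invariants entiers en
g\'eom\'etrie \'enum\'erative r\'eelle}, Proceedings of the International
Congress of Mathematicians (2010), arXiv:1003.2707.

\end{thebibliography}

\end{document}
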